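\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thBp}{Theorem B$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aI}{\alpha_1}
\newcommand{\aII}{\alpha_2}
\newcommand{\aIII}{\alpha_3}
\newcommand{\half}{\tfrac12}
\newcommand{\ev}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\od}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\title{\bf The Ramsey number of mixed-parity cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ferguson proved that, for even $n\ge m$ and odd $\ell$ growing in fixed
proportion, eventually
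\[
R(C_n,C_m,C_\ell)=\max\{2n+m-3,\ \half n+\half m+\ell-2\}.
\]
His argument rests on a stability theorem for connected-matchings, established
by a case analysis spread over two papers. We prove that stability theorem in a
few pages, for all proportions at once, using only the Tutte--Berge formula.
We then deduce the exact Ramsey number from it.
\end{abstract}

The Ramsey number $R(G_1,G_2,G_3)$ is the least $N$ such that, however the edges
of $K_N$ are coloured red, blue and green, there is a red $G_1$, a blue $G_2$ or
a green $G_3$. Our subject is the case of two long even cycles and one long odd
cycle, whose background is surveyed in~\cite{DF1}.

Write $\ev{x}$ and $\od{x}$ for $x$ rounded down to an even and to an odd integer
respectively. Using the connected-matching method of \L uczak~\cite{Luc}, Figaj
and \L uczak~\cite{FL} showed that, for $\aI\ge\aII>0$ and $\aIII>0$,
\[
R(C_{\ev{\aI n}},C_{\ev{\aII n}},C_{\od{\aIII n}})=cn+o(n),
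\qquad\text{where}\quad c=\max\{2\aI+\aII,\ \half\aI+\half\aII+\aIII\}.
\]
We keep this meaning of $c$ throughout. Ferguson~\cite{DF1,DF2} found the exact
value.

\begin{thA}
Let $\aI\ge\aII>0$ and $\aIII>0$. For all sufficiently large $n$,
\[
R(C_{\ev{\aI n}},C_{\ev{\aII n}},C_{\od{\aIII n}})=
\max\{2\ev{\aI n}+\ev{\aII n}-3,\ \half\ev{\aI n}+\half\ev{\aII n}+\od{\aIII n}-2\}.
\]
\end{thA}

The main ingredient is a stability result, Theorem~B below. The range
$\aI\ge\aIII$ is treated in~\cite{DF1}. The other range occupies~\cite{DF2},
which starts from earlier two- and three-colour Ramsey and stability theorems
and then builds matchings by hand in some twenty subcases.

We reprove both theorems in full. Our proof of Theorem~B uses no earlier Ramsey
result and constructs no matching. Instead, the absence of large
connected-matchings is certified by giving the vertices weights $0$, $\half$ and
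$1$, and the extremal colourings appear as the cases of equality in three linear
inequalities between these weights.

Several ideas come from earlier work. Passing to a complete graph by merging
small components and sorting the vertices into boundedly many types is due to
Letzter~\cite{Let}, following Buci\'c, Letzter and Sudakov~\cite{BLS}.
Lemma~\ref{l:template} is a version of her reduction which retains the weights;
Ai and Yin~\cite{AY} keep similar records of vertex covers in a bipartite
problem. Corollary~\ref{c:multi} is a weighted form of a theorem of Balogh,
Kostochka, Lavrov and Liu~\cite{BKLL} on two-coloured multipartite graphs. They
also applied their theorem as we do, first to the components of a third colour
and then to the pieces left by a Tutte set, in a problem with no parity
condition. The contribution here is a short proof of that bound by weights, from
which the near-extremal structure can be read off.

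\section{Connected-matching stability result}
\label{s:struct}

We follow the terminology of~\cite{DF2}. A \emph{connected-matching} is a
matching inside one component, and it is \emph{odd} if that component is not
bipartite. In a \emph{multicoloured} graph $G$, each edge has a non-empty set of
colours; the red, blue and green spanning subgraphs are $G_1,G_2,G_3$. A set of
edges is \emph{purely red} if each of its members is red and has no other
colour, and likewise for blue and green.

A graph is \emph{$a$-almost-complete} if each vertex misses at most $a$ others.
It is \emph{$(1-\gamma)$-complete} if each vertex is adjacent to at least a
proportion $1-\gamma$ of the others, and \emph{$\gamma$-sparse} if each is
adjacent to at most a proportion $\gamma$. For a bipartite graph $G[X,Y]$, these
proportions refer to the opposite side.

\begin{definition}
Each of the following classes consists of the $a$-almost-complete multicoloured
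graphs $H$ having a vertex partition of the kind described.
\begin{itemize}
\item $\cH(x_1,x_2,a,\gamma,\mathrm{red},\mathrm{blue})$: $H$ has no green edge,
and the parts $X_1,X_2$ satisfy $|X_i|\ge x_i$. The graphs $H_1[X_1]$ and
$H_2[X_1,X_2]$ are $(1-\gamma)$-complete, while $H_2[X_1]$ and $H_1[X_1,X_2]$
are $\gamma$-sparse. Exchanging red and blue defines
$\cH(x_1,x_2,a,\gamma,\mathrm{blue},\mathrm{red})$.
\item $\cK(x_1,x_2,x_3,a)$: the parts $X_1,X_2,X_3$ satisfy $|X_i|\ge x_i$, and
$H[X_1,X_3]$, $H[X_2,X_3]$, $H[X_3]$ are purely red, blue and green
respectively.
\item $\cK^*(x_1,x_2,y_1,y_2,z,a)$: the parts $X_1,X_2,Y_1,Y_2$ satisfy
$|X_i|\ge x_i$, $|Y_i|\ge y_i$ and $|Y_1|+|Y_2|\ge z$. The graph $H[X_i,Y_j]$ is
purely red for $i=j$ and purely blue for $i\ne j$, and $H[X_1,X_2]$ and
$H[Y_1,Y_2]$ are purely green.
\end{itemize}
\end{definition}

\begin{thB}
Let $\aI\ge\aII>0$ and $\aIII>0$. Let $\eta>0$ be sufficiently small in terms of
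the $\alpha_i$, and let the real number $k$ be sufficiently large in terms of the
$\alpha_i$ and $\eta$. Put $\sigma=\eta^{1/2}$, $\gamma=\eta^{1/32}$,
$a=c\eta^4k$ and $a'=(c+1)\eta^4k$. If $G$ is a three-multicoloured
$(1-\eta^4)$-complete graph on $K$ vertices, with
$(c-\eta)k\le K\le(c-\half\eta)k$, then $G$ contains one of the following:
\begin{itemize}
\item[(i)] a red connected-matching on at least $\aI k$ vertices;
\item[(ii)] a blue connected-matching on at least $\aII k$ vertices;
\item[(iii)] a green odd connected-matching on at least $\aIII k$ vertices;
\item[(iv)] two vertex-disjoint subgraphs from $\cH_1\cup\cH_2$, where
\begin{align*}
\cH_1&=\cH\big((\aI-2\gamma)k,(\half\aII-2\gamma)k,a,\gamma,\mathrm{red},\mathrm{blue}\big),\\
\cH_2&=\cH\big((\aII-2\gamma)k,(\half\aI-2\gamma)k,a,\gamma,\mathrm{blue},\mathrm{red}\big);
\end{align*}
\item[(v)] a subgraph from
$\cK\big((\half\aI-14000\sigma)k,(\half\aII-14000\sigma)k,(\aIII-68000\sigma)k,a'\big)$;
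\item[(vi)] a subgraph from $\cK_1^*\cup\cK_2^*$, where
\begin{align*}
\cK_1^*&=\cK^*\big((\half\aI-97\sigma)k,(\half\aI-97\sigma)k,(\half\aI+102\sigma)k,
 (\half\aI+102\sigma)k,(\aIII-10\sigma)k,a'\big),\\
\cK_2^*&=\cK^*\big((\half\aI-97\sigma)k,(\half\aII-97\sigma)k,(\tfrac34\aIII-140\sigma)k,
 100\sigma k,(\aIII-10\sigma)k,a'\big).
\end{align*}
\end{itemize}
Moreover, (iv) is needed only if $\aIII\le\frac32\aI+\half\aII$, the class
$\cH_2$ is needed only if $\aI=\aII$, and (v) and (vi) are needed only if
$\aIII\ge\frac32\aI+\half\aII$.
\end{thB}

In~\cite{DF2}, $a$ and $a'$ appear as $3\eta^4k$ and $4\eta^4k$, and the proof
scales the $\alpha_i$ so that $c\le3$. Our values are then at least as strong,
and they remain valid without scaling, when $G$ itself may miss about
$c\eta^4k$ edges at each vertex. The final sentence of the theorem is proved
in~\cite{DF2} with small error terms, which we do not need.

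We shall prove a sharper statement, with errors linear in $\eta$. From now on,
implied constants depend only on the $\alpha_i$. We write $u\lesssim v$ for
$u\le v+O(\eta k)$, and $u\approx v$ for $|u-v|=O(\eta k)$. \emph{Almost all}
means all but $O(\eta k)$. Since $\eta$ is small, if $\beta$ and $\beta'$ depend
only on the $\alpha_i$, then $\beta k\lesssim\beta'k$ implies $\beta\le\beta'$.

\begin{thBp}
In the setting of Theorem~B, suppose that none of (i)--(iii) holds. By deleting
$O(\eta k)$ vertices, and at most $\eta^4k$ further edges at each vertex, we can
obtain a graph $G'$ of one of two kinds.
\begin{itemize}
\item[(I)] We have $\aIII\le\frac32\aI+\half\aII$, and $V(G')$ has a partition
$A_1\cup S_1\cup A_2\cup S_2$ such that, for each $j$:
\begin{itemize}
\item[(I.1)] $|A_j|\approx\aI k$, $|S_j|\approx\half\aII k$, and $G[A_j\cup S_j]$
has no green edge;
\item[(I.2)] $G'[A_j]$ is purely red and $G'[A_j,S_j]$ is purely blue, or else
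$\aI=\aII$ and the same holds with red and blue exchanged;
\item[(I.3)] $G'[A_j,A_{3-j}\cup S_{3-j}]$ is purely green.
\end{itemize}
\item[(II)] We have $\aIII\ge\frac32\aI+\half\aII$, and $V(G')$ has a partition
$X_1\cup X_2\cup Y_1\cup Y_2$ with $|Y_1|+|Y_2|\approx\aIII k$ such that:
\begin{itemize}
\item[(II.1)] $|X_1|\approx\half\aI k$, $|X_2|\approx\half\aII k$ and
$|Y_1|\gtrsim|Y_2|$;
\item[(II.2)] $G'[X_i,Y_j]$ is purely red for $i=j$ and purely blue for $i\ne j$;
\item[(II.3)] $G'[Y_1]$ and $G'[Y_1,Y_2]$ are purely green, and so is
$G'[X_1,X_2]$ if $Y_2\ne\emptyset$;
\item[(II.4)] either $|Y_2|\lesssim\half\aII k$, or $\aI=\aII$ and $G'[Y_2]$ is
purely green.
\end{itemize}
\end{itemize}
\end{thBp}

\begin{proof}[Deduction of Theorem~B]
The graph $G$ is $a$-almost-complete, $G'$ is $a'$-almost-complete, and every
$O(\eta k)$ error is less than $\sigma k$. In case (I), the two graphs
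$G[A_j\cup S_j]$ give (iv), since each vertex lies in at most $a'$ pairs that
are not edges of $G'$, and $a'$ is far smaller than $\gamma|S_j|$ and
$\gamma|A_j|$.

In case (II), we have $\aIII\ge2\aII$. If $|Y_2|<100\sigma k$, then $G'-Y_2$
gives (v). If $|Y_2|\ge(\half\aI+102\sigma)k$, then $\aI=\aII$ by (II.4), and
$|Y_1|\gtrsim\half\aIII k\ge\aI k$, so $G'\in\cK_1^*$. In the remaining range,
(II.4) gives $|Y_2|\le(\half\aII+102\sigma)k\le(\frac14\aIII+102\sigma)k$. Hence
$|Y_1|\ge(\frac34\aIII-103\sigma)k$ and $G'\in\cK_2^*$.
\end{proof}

\section{Definitions and tools}
\label{s:tools}

In this section and the next, $G$ is as in Theorem~B$'$, and
\[
r=(\half\aI+\eta)k,\qquad s=(\half\aII+\eta)k,\qquad t=(\half\aIII+\eta)k.
\]
Note that $r\ge s$. The only outside result we need is the following.

\begin{theorem}[Tutte--Berge formula, see~\cite{LP}]
\label{t:TB}
Every graph $F$ has a vertex set $S$ such that the number of edges in a largest
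matching is $\nu(F)=|S|+\sum_j\lfloor\half|F_j|\rfloor$, where the $F_j$ are the
components of $F-S$.
\end{theorem}

\begin{definition}
A \emph{template} on a set $V$ consists, for each colour, of a partition of $V$
into \emph{blocks} and a \emph{weight} function $V\to\{0,\half,1\}$. One green
block, possibly empty, is \emph{special}: it has green weight $0$ and is divided
into two \emph{sides}. A pair of distinct vertices has a given colour if it lies
in a block of that colour and its two weights in that colour sum to at least $1$.
In addition, pairs joining the two sides of the special block are green. We
require that
\begin{itemize}
\item[(T1)] each red, blue or green block has total weight, in its own colour,
at most $r$, $s$ or $t$ respectively;
\item[(T2)] every pair has at least one colour.
\end{itemize}
\end{definition}

\begin{lemma}
\label{l:template}
By deleting $O(\eta k)$ vertices, and at most $\eta^4k$ further edges at each
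vertex, we can obtain from $G$ a graph $G'$ with a template on $V=V(G')$ such
that every colour of an edge of $G'$ is a colour of that pair in the template.
No green edge of $G$ lies inside a side of the special block.
\end{lemma}

\begin{proof}
Let $F$ be a component of $G_i$, non-bipartite if $i=3$, so that
$\nu(F)<\half\alpha_ik$. Take $S$ from Theorem~\ref{t:TB}, and call a component
of $F-S$ \emph{small} if it has at most $\frac13\eta^4k$ vertices. In colour $i$,
give weight $1$ to the vertices of $S$, weight $0$ to those of small components,
and weight $\half$ to the rest. At most $3c\eta^{-4}$ components are not small,
so $F$ has weight at most $\nu(F)+\frac32c\eta^{-4}\le(\half\alpha_i+\eta)k$.
Delete, with all their colours, the edges of $F$ inside small components. The
ends of any other edge of $F$ have total weight at least $1$. Over all $F$ and
$i$, we delete at most $\eta^4k$ edges at each vertex.

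The bipartite components of $G_3$ together form the special block, with sides
given by a bipartition. Take the other monochromatic components as blocks, and
merge two of these of the same colour for as long as this is possible without
violating (T1). Afterwards, each colour has at most one non-special block
weighing at most half its limit, so there are $O(1)$ blocks.

The \emph{type} of a vertex records its three blocks, its three weights and its
side, if any. There are $O(1)$ types. Delete the vertices of each type that
occurs at most $\eta k$ times. Every vertex misses at most
$(c+1)\eta^4k<\eta k-1$ others, so any two surviving types, equal or not, are
joined by a surviving edge. As the colours of a pair in the template depend only
on the types of its ends, (T2) follows.
\end{proof}

Fix this template. Until the end of Section~\ref{s:stab}, colours refer to it.
A set of pairs which is purely of one colour in the template remains so in $G'$.

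\begin{lemma}
\label{l:biclique}
Suppose that all pairs between disjoint non-empty sets $P$ and $T$ are red. Then
$\min\{|P|,|T|\}\le r$. If $|P|\gtrsim r$, then either $|T|\lesssim r$ or almost
all vertices of $T$ have red weight $0$. The same holds for blue, with $s$ in
place of $r$.
\end{lemma}

\begin{proof}
The set $P\cup T$ lies in one red block. If $\mu$ is the least red weight on $T$,
then every vertex of $P$ has red weight at least $1-\mu$, so
$\mu|T|+(1-\mu)|P|\le r$. This proves the first assertion. Now let
$|P|\gtrsim r$. If $\mu\ge\half$, the inequality gives $|T|\lesssim r$. If
$\mu=0$, then $P$ has weight $|P|$, which leaves only $O(\eta k)$ for $T$.
\end{proof}

For the rest of this section, let $U\subseteq V$ be partitioned into
\emph{parts}. Call a pair \emph{crossing} if it joins two different parts, and
assume that \emph{no crossing pair is green}.

\begin{lemma}
\label{l:blocks}
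One of the following holds.
\begin{itemize}
\item[(a)] There are a red block $R$ and a blue block $B$ such that every
crossing pair is a red pair in $R$ or a blue pair in $B$.
\item[(b)] There are exactly two parts, and they split into non-empty sets as
$P_1\cup P_2$ and $Q_1\cup Q_2$. The pairs between $P_i$ and $Q_j$ are purely red
for $i=j$ and purely blue for $i\ne j$. Those between $P_1$ and $P_2$, and those
between $Q_1$ and $Q_2$, are purely green.
\end{itemize}
\end{lemma}

\begin{proof}
Call two vertices \emph{separated} if they share neither a red block nor a blue
block. Such a pair is purely green, so it is not crossing.

Suppose first that no two vertices of $U$ are separated. If two of them lie in
different red blocks, then they share a blue block, and this block contains all
of $U$, since each vertex is outside the red block of one of the two. So, by
symmetry between the colours, we may assume that $U$ lies in a red block $R$.
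A non-red crossing pair is then blue, and has red weights $0$ and at most
$\half$. Take two such pairs $uv$ and $u'v'$, where $u$ has red weight $0$. One
of $uu'$ and $uv'$ is crossing. It is not red, so it is blue. Thus all non-red
crossing pairs lie in one blue block, and (a) holds.

Now let $u_1,u_2\in U$ be separated. They lie in one part $P$; say that $u_j$ has
red block $R_j$ and blue block $B_j$. A vertex of $U\setminus P$ is separated
from neither, so $U\setminus P=Q_1\cup Q_2$ with $Q_1\subseteq R_1\cap B_2$ and
$Q_2\subseteq R_2\cap B_1$. Every crossing pair meets $Q_1\cup Q_2$, so (a) holds
if either set is empty. Otherwise, since each vertex of $Q_1$ is separated from
each vertex of $Q_2$, their union is a single part. The same reasoning then gives
$P=P_1\cup P_2$ with $u_j\in P_j\subseteq R_j\cap B_j$. Comparing blocks
yields (b).
\end{proof}

In case (a), let $x$ be the red weight on $R$ and zero elsewhere, and let $y$ be
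the blue weight on $B$ and zero elsewhere. Then $\sum_Vx\le r$ and
$\sum_Vy\le s$, and
\begin{equation}
\label{e:sum}
\begin{aligned}
x(u)+x(v)&\ge1\quad\text{for every red pair $uv$ meeting $R$,}\\
y(u)+y(v)&\ge1\quad\text{for every blue pair $uv$ meeting $B$.}
\end{aligned}
\end{equation}

\begin{lemma}
\label{l:three}
In case (a), at least one of the following holds:
\[
2x+y\ge1\text{ on }U;\qquad x+2y\ge1\text{ on }U;\qquad
x+y\ge1\text{ on }U\setminus D\text{ for some part }D.
\]
\end{lemma}

\begin{proof}
The first inequality fails exactly on $L=\{v\in U:x(v)=0,\ y(v)\le\half\}$, and
the second exactly on $L'=\{v\in U:y(v)=0,\ x(v)\le\half\}$. Suppose both sets are
non-empty. By (a) and~\eqref{e:sum}, no crossing pair joins $L$ to $L'$, so
$L\cup L'$ lies in one part $D$. Every vertex of $U$ with $x+y<1$ belongs to
$L\cup L'$.
\end{proof}

\begin{corollary}
\label{c:multi}
Either $|U|\le2r+s$, or $|U\setminus D|\le r+s$ for some part $D$.
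\end{corollary}

\begin{proof}
In case (a), sum the inequality given by Lemma~\ref{l:three}, and use $r\ge s$.
In case (b), we may assume that $P_1$ is the largest of the four sets. Then
$|Q_1|\le r$ and $|Q_2|\le s$ by Lemma~\ref{l:biclique}.
\end{proof}

\section{Proof of the stability result}
\label{s:stab}

We first identify the configuration that leads to (II).

\begin{lemma}
\label{l:tight}
Let $X,Y\subseteq V$ be disjoint, with no green pair between them, and suppose
that $|X|\gtrsim r+s$ and $|Y|\gtrsim3r+s$. After deleting $O(\eta k)$ vertices,
we have partitions $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ satisfying (II.1)--(II.4),
with the template in place of $G'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:blocks} with parts $X$ and $Y$.

Suppose that (a) holds. Since $|X\cup Y|>2r+s$ and $|Y|>r+s$,
Lemma~\ref{l:three} gives $x+y\ge1$ on $X$. But $\sum_V(x+y)\le r+s\lesssim|X|$.
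So, after deleting $O(\eta k)$ vertices, $x+y=1$ on $X$ and $x=y=0$ on $Y$. Put
$Y_1=Y$ and $Y_2=\emptyset$. By (a) and~\eqref{e:sum}, each vertex of $X$ has
$(x,y)=(1,0)$ or $(0,1)$; let $X_1$ and $X_2$ be the corresponding sets. As
$|X_1|\le r$ and $|X_2|\le s$, we have $|X_1|\approx r$ and $|X_2|\approx s$.
The pairs between $X_1$ and $Y$ must be red pairs in $R$, and those between $X_2$
and $Y$ must be blue pairs in $B$. Hence $Y\subseteq R\cap B$. Now~\eqref{e:sum}
shows that these colours are pure and that all pairs inside $Y$ are purely green.

Suppose that (b) holds. Label the four sets so that (II.2) holds and
$|Y_1|\ge|Y_2|$. Then $|Y_1|\gtrsim\frac32r$, so Lemma~\ref{l:biclique} gives
$|X_1|\le r$ and $|X_2|\le s$, whence $|X_1|\approx r$ and $|X_2|\approx s$. By
the same lemma, almost all vertices of $Y_1$ have red weight and blue weight $0$.
Deleting the others makes $Y_1$ purely green, which gives (II.3). Finally,
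suppose that $|Y_2|>s$. The blue pairs between $X_1$ and $Y_2$ give $|X_1|\le s$,
so $\aI=\aII$ and $r=s$. Lemma~\ref{l:biclique}, applied to $Y_2$ in both colours,
shows that either $|Y_2|\lesssim s$ or $Y_2$ can be made purely green in the same
way. This is (II.4).
\end{proof}

We now prove Theorem~B$'$. Since $|V|\approx ck$,
\[
|V|\gtrsim4r+2s\qquad\text{and}\qquad|V|\gtrsim r+s+2t.
\]
Apply Corollary~\ref{c:multi} to $V$, with the green blocks as parts. We obtain a
green block $C$ whose complement $W=V\setminus C$ has at most $r+s$ vertices.
Thus
\begin{equation}
\label{e:C}
|C|\ge|V|-r-s\gtrsim\max\{3r+s,\,2t\}.
\end{equation}

\subsection*{Case 1: {\rm $C$ is not the special block.}}

Let $S$ and $D$ be the sets of vertices of $C$ with green weight $1$ and $\half$
respectively, so that $2|S|+|D|\le2t$. Partition $U=V\setminus S$ into $W$, $D$
and singletons. No crossing pair is green, and
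\[
|U|\ge|V|-t\gtrsim\half(|V|+r+s)\gtrsim2r+s+\half(r+s).
\]
By Corollary~\ref{c:multi}, some part contains all but at most $r+s$ vertices of
$U$. This part is too large to be a singleton.

If it is $D$, then
\[
2t\lesssim|V|-r-s\le|S|+|D|\le2t-|S|,
\]
so $|S|\approx0$. Delete $S$, and put $Y=D$ and $X=U\setminus D$.

If it is $W$, then $|C|\le|S|+r+s\lesssim t+\half|C|$, because
$|C|\gtrsim3r+s\ge2(r+s)$. Hence $|C|\lesssim2t$. Put $Y=C$ and $X=W$.

Either way, using~\eqref{e:C},
\[
|Y|\approx2t\approx|V|-r-s\gtrsim3r+s\qquad\text{and}\qquad|X|\approx r+s.
\]
Thus $\aIII\ge\frac32\aI+\half\aII$, and Lemma~\ref{l:tight} gives (II).

\subsection*{Case 2: {\rm $C$ is the special block.}}

Let its sides be $U_1$ and $U_2$, with $|U_1|\ge|U_2|$. If $|U_1|\le r+s$, then
$|W|\gtrsim2r\ge r+s$. Lemma~\ref{l:tight}, with $X=W$ and $Y=C$, then gives a
green triangle in the special block, which is impossible. So $|U_1|>r+s$, and
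Corollary~\ref{c:multi}, applied to $U_1\cup W$ with $W$ and singletons as parts,
gives $|U_1\cup W|\le2r+s$. Therefore
\[
|V|+|W|\le2|U_1\cup W|\le4r+2s\lesssim|V|.
\]
It follows that $|W|\approx0$ and $|U_1|\approx|U_2|\approx2r+s$. Also
$r+s+2t\lesssim4r+2s$, so $\aIII\le\frac32\aI+\half\aII$. Delete $W$.

Fix $j$ and partition $U_j$ into singletons. Case (b) of Lemma~\ref{l:blocks}
cannot occur, and $|U_j|>r+s+1$. So Lemma~\ref{l:three} gives $2x+y\ge1$ on $U_j$
or $x+2y\ge1$ on $U_j$. The latter forces $2r+s\lesssim r+2s$, so that $\aI=\aII$,
and is then the former with the colours exchanged. Assume the former.

Since $\sum_V(2x+y)\le2r+s\approx|U_j|$, almost all vertices of $U_j$ have
$2x+y=1$, and almost all vertices outside $U_j$ have $x=y=0$. Delete the
exceptions. What remains of $U_j$ consists of a set $A_j$ on which
$(x,y)=(\half,0)$ and a set $S_j$ on which $(x,y)=(0,1)$. As $|A_j|\le2r$ and
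$|S_j|\le s$, we have $|A_j|\approx2r$ and $|S_j|\approx s$.

By (a) and~\eqref{e:sum}, the pairs between $A_j$ and $S_j$ are blue pairs in
$B$, so $A_j\subseteq R\cap B$. Now~\eqref{e:sum} shows that no pair inside $A_j$
is blue, no pair between $A_j$ and $S_j$ is red, and no pair between $A_j$ and
the other side is red or blue. There are no green pairs inside a side, nor any
green edges of $G$. Making these deletions for both values of $j$ gives (I), and
completes the proof of Theorems~B$'$ and~B.\qed

\section{Proof of Theorem A}
\label{s:exact}

Put $2p=\ev{\aI n}$, $2q=\ev{\aII n}$, $\ell=\od{\aIII n}$ and
\[
N=\max\{4p+2q-3,\ p+q+\ell-2\}=cn+O(1).
\]
The lower bound comes from two known colourings (see~\cite{DF1}). For the first,
take a red $K_{2p-1}$ and add $q-1$ vertices, all of whose edges are blue; then
join two copies of this graph by green edges. For the second, take a green
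$K_{\ell-1}$, add $q-1$ vertices joined in blue to everything so far, and then
add $p-1$ vertices all of whose edges are red. These colourings have $4p+2q-4$
and $p+q+\ell-3$ vertices. Neither has a red $C_{2p}$, a blue $C_{2q}$ or a green
$C_\ell$.

For the upper bound we use three standard results. As usual, a pair $(A,B)$ is
\emph{$\epsilon$-regular} if its density differs by less than $\epsilon$ from
that of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$,
$|A'|\ge\epsilon|A|$ and $|B'|\ge\epsilon|B|$.

\begin{theorem}[Szemer\'edi's Regularity Lemma, see~\cite{KS}]
\label{t:reg}
For all $\epsilon>0$ and $K_0$ there is $K_1$ with the following property. Every
three-coloured $K_N$ with $N\ge K_1$ has $K$ disjoint \emph{clusters} of equal
size, with $K_0\le K\le K_1$, covering at least $(1-\epsilon)N$ vertices. Each
cluster forms a pair that is $\epsilon$-regular in all three colours with at
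least $(1-\epsilon)(K-1)$ others.
\end{theorem}

\begin{theorem}[\L uczak~\cite{Luc}; Figaj and \L uczak~{\cite[proof of Lemma~3]{FL}}]
\label{t:lift}
Given $d,\rho>0$, let $\epsilon>0$ be sufficiently small. For every $K$ there is
$L$ such that the following holds for all large $m$. Take $K$ disjoint sets of
size $m$ in a graph $F$, and a graph on these sets whose edges are
$\epsilon$-regular pairs of density at least $d$. If the latter graph has a
connected-matching on $h$ vertices, then $F$ has cycles of all even lengths in
$[L,(1-\rho)hm]$. If the connected-matching is odd, then $F$ has cycles of all
lengths in this interval.
\end{theorem}

\begin{theorem}[P\'osa~\cite{Posa}]
\label{t:posa}
A graph on $h\ge3$ vertices with degrees $d_1\le\dots\le d_h$ is Hamiltonian if
$d_j>j$ for all $j<\half h$.
\end{theorem}

Two elementary lemmas deal with exceptional vertices. In both, $\theta$ is a
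positive integer and the sets are vertex sets in some graph.

\begin{lemma}
\label{l:ham}
Let $Z\subseteq Z^+$, with $|Z^+\setminus Z|\le\theta$ and $|Z^+|\ge h\ge3$.
Suppose that each vertex of $Z$ misses at most $\half h-\theta-1$ others in $Z$,
and that each vertex of $Z^+\setminus Z$ has more than $\theta$ neighbours in $Z$.
Then there is a cycle of length $h$.
\end{lemma}

\begin{proof}
Choose $h$ vertices of $Z^+$, with as many as possible from $Z$. In the graph
they induce, the vertices from $Z$ have degree at least $\half h$. There are at
most $\theta$ others, each of degree more than $\theta$. Apply
Theorem~\ref{t:posa}.
\end{proof}

\begin{lemma}
\label{l:alt}
Let $P$ and $T$ be disjoint, with $|P|=h\ge2\theta+2$ and $|T|\ge h+2\theta$. Let
$P_0\subseteq P$ with $|P\setminus P_0|\le\theta$. Suppose that each vertex of
$P_0$ misses at most $\theta$ vertices of $T$, and that each vertex of
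$P\setminus P_0$ has at least $3\theta$ neighbours in $T$. Then some cycle of
length $2h$ alternates between $P$ and $T$, with any two prescribed vertices of
$P_0$ at distance two along it.
\end{lemma}

\begin{proof}
Order $P$ cyclically so that the prescribed vertices are consecutive and no two
vertices of $P\setminus P_0$ are. At most $2\theta$ consecutive pairs meet
$P\setminus P_0$, and each of these has at least $2\theta$ common neighbours in
$T$. Every other consecutive pair has at least $h$. Choose distinct common
neighbours greedily, starting with the pairs of the first kind.
\end{proof}

Suppose now that $n$ is large and that some three-colouring of $K_N$ has no red
$C_{2p}$, blue $C_{2q}$ or green $C_\ell$. Fix a small $\eta>0$, and put $d=\eta$
and $\rho=\eta/(3c)$. Apply Theorem~\ref{t:reg} with $K_0$ large in terms of
$\eta$, and with $\epsilon\le\min\{\eta^4,\rho\}$ small enough for
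Theorem~\ref{t:lift}. Let $G$ be the graph on the clusters whose edges are the
pairs regular in all colours, each edge receiving every colour of density at
least $\eta$. Let $m$ be the cluster size and put $k=K/(c-\eta)$. Then
$mk=(1+O(\eta))n$ and
\[
(1-\rho)mk\ge(1-\rho)^2N/(c-\eta)\ge n.
\]
By Theorem~\ref{t:lift}, $G$ satisfies none of (i)--(iii), so Theorem~B$'$
applies.

Replace each of its four sets by the union of the corresponding clusters, keeping
the same names. Call an edge of $K_N$ \emph{faulty} if (I.2), (I.3) or
(II.2)--(II.4) prescribes a colour for its position and it has a different one.
A faulty edge lies inside a cluster, or joins clusters not adjacent in $G'$, or
has a colour of density less than $\eta$ in its pair of clusters. So there are
$O(\eta n^2)$ faulty edges. Remove from the four sets all vertices lying on more
than $\eta^{1/2}n$ of them. For some positive integer $\theta=O(\eta^{1/2}n)$, we
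now have the following:
\begin{itemize}
\item the set $E$ of vertices outside the four sets has size at most $\theta$;
\item each vertex of the four sets lies on at most $\theta$ faulty edges;
\item the size estimates in Theorem~B$'$ hold with $n$ in place of $k$ and with
errors at most $\theta$.
\end{itemize}
By the choice of $\eta$, we may assume that $\theta$ is as small a fraction of
$\min\{p,q,\ell\}$ as we wish.

\subsection*{Case I: {\rm Structure (I) occurs.}}

We claim that no $v\in E$ has green neighbours $u\in A_1$ and $w\in A_2$.
Otherwise, choose a green neighbour $u'\ne u$ of $w$ in $A_1$. Put
$h=\half(\ell-1)$. Since $\aIII\le2\aI$, we have $h\le\aI n\le|A_1|+\theta$. So
there is a set $P\subseteq A_1\cup S_1$ of size $h$ which contains $u$, $u'$ and
at most $\theta$ vertices of $S_1$. By (I.3), Lemma~\ref{l:alt} applies in green
with $P_0=P\cap A_1$ and $T=(A_2\cup S_2)\setminus\{w\}$. It gives a green cycle
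of length $\ell-1$ containing a path $uzu'$. Replacing this path by $uvwu'$ gives
a green $C_\ell$, and the claim follows.

Thus each $v\in E$ sends no green edge to $A_j$ for some $j$. At least half of
its edges to this $A_j$ have the colour prescribed inside $A_j$, or at least half
have the colour prescribed between $A_j$ and $S_j$. Assign $v$ to $A_j$ or to
$S_j$ accordingly, obtaining enlarged sets $A_j^+$ and $S_j^+$.

Suppose that $A_j$ is prescribed red. Lemma~\ref{l:ham}, with $Z=A_j$ and $h=2p$,
shows that $|A_j^+|\le2p-1$. Lemma~\ref{l:alt} shows that $|S_j^+|\le q-1$, since
otherwise we could apply it in blue with $T=A_j$ and $P$ any $q$ vertices of
$S_j^+$. If the colours are exchanged, then $p=q$ and the same bounds hold.
Hence $N\le2(2p+q-2)$, a contradiction.

\subsection*{Case II: {\rm Structure (II) occurs.}}

Put $Y=Y_1\cup Y_2$. Each $v\in E$ sends at least $\frac13|Y_1|$ edges of one
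colour to $Y_1$. Assign $v$ to $X_1$, $X_2$ or $Y$ according as this colour is
red, blue or green, obtaining enlarged sets $X_1^+$, $X_2^+$ and $Y^+$.

Since $\aIII\ge\frac32\aI$, we have $|Y_1|\ge\half\aIII n-\theta\ge p+2\theta$.
Lemma~\ref{l:alt}, with $T=Y_1$, therefore gives $|X_1^+|\le p-1$ and
$|X_2^+|\le q-1$. By (II.3) and (II.4), the number of non-green edges from a
vertex of $Y$ to the rest of $Y$ is at most
\[
\half\aII n+2\theta\le\tfrac14\aIII n+2\theta\le\half\ell-\theta-1.
\]
So Lemma~\ref{l:ham}, applied in green with $Z=Y$ and $h=\ell$, gives
$|Y^+|\le\ell-1$. Hence $N\le p+q+\ell-3$. This contradiction completes the proof
of Theorem~A.\qed

\end{document}
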